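\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}
\newcommand{\step}[2]{\smallskip\noindent\textsf{\underline{#1}: #2.}}

\begin{document}

\title[Curved multi-linear operators below the exponent $1/2$]{On the curved $n$-linear Hilbert transform and maximal operator below the exponent $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

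\begin{abstract}
Let $n\ge3$ and $\ga_j(t)=\beta_jt^{\al_j}$, with distinct positive integers $\al_j$ and nonzero reals $\beta_j$. Assume that no three of the $\ga_j'$ agree at a nonzero point, as is the case for the moment curve. We show that the $n$-linear Hilbert transform and maximal operator along $(\ga_1,\dots,\ga_n)$ map $L^{p_1}\times\dots\times L^{p_n}$ into $L^r$ whenever $1<p_j<\infty$ and
$$\frac1r=\sum_{j=1}^n\frac1{p_j}<\min\Big\{\frac{17}{8},\ \frac52-\frac1{2\min_jp_j}\Big\}.$$
The previously known range was $r>1/2$. For $n=3$ the assumption on the curve is necessary for any bound with $r<1/2$, and no bound holds with $r<5/12$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$, let $\al_1,\dots,\al_n$ be pairwise distinct positive integers, let $\beta_1,\dots,\beta_n\in\R\setminus\{0\}$, and put $\ga_j(t):=\beta_jt^{\al_j}$. For $\vec f=(f_1,\dots,f_n)\in\mathcal S^n(\R)$ we study
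\begin{itemize}
\item the \emph{$n$-linear Hilbert transform}
$$H(\vec f)(x):=p.v.\int_\R f_1(x+\ga_1(t))\cdots f_n(x+\ga_n(t))\,\frac{dt}t;$$
\item the \emph{$n$-sublinear maximal operator}
$$\calM(\vec f)(x):=\sup_{\ep>0}\frac1{2\ep}\int_{-\ep}^{\ep}|f_1(x+\ga_1(t))\cdots f_n(x+\ga_n(t))|\,dt.$$
\end{itemize}
For $T\in\{H,\calM\}$, the estimate
\begin{equation}\label{bound}
\|T(\vec f)\|_{r}\lesssim\prod_{j=1}^n\|f_j\|_{p_j},\qquad \frac1r=\sum_{j=1}^n\frac1{p_j},\qquad 1<p_j<\infty,
\end{equation}
is known for $r>1/2$ \cite{HL25,GLZ}. Our purpose is to go below this threshold, under the geometric condition
\begin{equation}\label{NT}
\text{there is no }t\ne0\text{ at which three of the numbers }\ga_1'(t),\dots,\ga_n'(t)\text{ coincide.}
\end{equation}
The moment curve $\ga_j(t)=\pm t^j$ satisfies \eqref{NT}, because $j\mapsto\log|\ga_j'(t)|$ is strictly concave.

\subsection{Statement of the main results}

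\begin{thm}\label{main}
Assume \eqref{NT}. Then both $H$ and $\calM$ satisfy \eqref{bound} whenever
\begin{equation}\label{range}
\frac1r<\frac{17}8\qquad\text{and}\qquad\frac1r<\frac52-\frac1{2p_j}\quad\text{for all }j.
\end{equation}
In particular, \eqref{bound} holds for all $r\ge1/2$, and for all $r>8/17$ when $p_1=\dots=p_n$.
\end{thm}

If all the $\al_j$ are even, then $H=0$. In the next two statements $T$ is either $\calM$, or $H$ with some $\al_j$ odd.

\begin{thm}\label{nec}
Suppose that $T$ satisfies \eqref{bound}, and let $i,j,k$ be distinct indices.
\begin{enumerate}
\item[(i)] One has $\frac3{p_i}+\frac1{p_j}+\frac1{p_k}\le4$.
\item[(ii)] If $\ga_i'=\ga_j'=\ga_k'$ at some $t\neq0$, then $\frac1{p_i}+\frac1{p_j}+\frac1{p_k}\le2$.
\item[(iii)] For the moment curve and large $n$, one has $r\ge c/\log\log n$, with $c>0$ absolute.
\end{enumerate}
\end{thm}

Together with the known range $r>1/2$, these theorems identify the curves for which the trilinear threshold can be crossed.

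\begin{cor}
Let $n=3$, and let $r_*$ be the infimum of those $r$ for which \eqref{bound} holds with some $(p_1,p_2,p_3)$. If \eqref{NT} fails, then $r_*=\frac12$. If \eqref{NT} holds, then $\frac5{12}\le r_*\le\frac8{17}$.
\end{cor}

\begin{rem}
We do not determine the optimal range. For $n=3$ and $\theta:=\max_j1/p_j$, the sufficient condition reads $\frac1r<2+\min\{\frac18,\frac12(1-\theta)\}$, while the necessary one reads $\frac1r\le2+2(1-\theta)$. We expect the latter to be sharp for the moment curve, up to endpoints. Heuristically, its vertex $p_1=p_2=p_3=5/4$ corresponds to the exponent $12/7$ of Solymosi and Zahl \cite{SZ} in the Elekes--Szab\'o problem, and discretized versions of their bounds are open; see \cite{DO2}.

Also, \cite{HL25} allows real exponents $\al_j$. We treat integer exponents, because we rely on the smoothing inequality in Theorem \ref{smooth}.
\end{rem}

\subsection{A brief historical background and motivation}
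We confine ourselves to distinct exponents, and refer to \cite{HL23,HL25} for the zero and hybrid curvature settings.

\step{Case 1}{$n=2$} The bilinear theory was developed by Li \cite{Li}, Lie \cite{Lie}, Li and Xiao \cite{LX}, and Dong \cite{Dong}. For monomials it gives the whole range $r>1/2$.

\step{Case 2}{$n\ge3$ and $r>1/2$} Hu and Lie \cite{HL23} bounded the trilinear Hilbert transform along the moment curve for $r\ge1$, and conjectured \eqref{bound} for all $r>1/n$. Becker and Krause \cite{BK} bounded $\calM$ for $r\ge1$, using the smoothing inequality of Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW}. The range $r>1/2$ is due to Hu and Lie \cite{HL25} for $\calM$ and for the trilinear $H$, and to Guo, Li and Zhan \cite{GLZ} for $H$ with arbitrary $n$.

\step{Case 3}{$n\ge3$ and $r\le1/2$} To our knowledge the only earlier results here are negative. Guo, Li and Zhan \cite{GLZ} disproved the conjecture of \cite{HL23} in two ways. For $\beta_j=1/\al_j$ they showed that every bound with $r<1/2$ fails, and Theorem \ref{nec}(ii) is a variant of this. For equal coefficients they showed that, for each $r\in(1/n,1/2)$, the bound fails for \emph{some} $(p_1,\dots,p_n)$. Theorem \ref{nec}(i) is an explicit form of that statement, valid for all coefficients; the constructions may overlap. Theorem \ref{main} shows that when $r$ is close to $1/2$, failure requires some $p_j$ close to $1$.

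\smallskip
The link between such estimates and sum-difference problems goes back to Christ \cite{Ch}, who treated linear $\ga_j$. Theorem \ref{nec}(iii) adapts a construction of Green and Ruzsa \cite{GR}.

\subsection{General philosophy and structure of the paper}
As observed in \cite{HL25}, the obstacle at $r=1/2$ is a single scale estimate. We must bound the measure of a set $G$ of points $(x,t)$ for which $x+\ga_j(t)\in A_j$, $j=1,2,3$. Using only two of the sets at a time gives $r=1/2$. To do better we view the three functions $x+\ga_j(t)$ as a curved web. The proof has three ingredients.
\begin{itemize}
\item Pairs of points of $G$ with the same value of $x+\ga_1(t)$ are incidences between the points of $A_3\times A_3$ and curves indexed by $A_2\times A_2$. This is the standard device in the Elekes--Szab\'o problem \cite{ES,RSZ,SZ}; see \cite{RZ,DO2} for discretized results of this type.
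\item These incidences are counted with the two-ends Furstenberg inequality of Wang and Wu \cite{WW1,WW2}, in the curved form due to O'Regan, Wu and Yi \cite{OWY}. That result rests on the Furstenberg set theorem \cite{OS,RW,OPY}.
\item The sets $A_j$ are arbitrary, so no non-concentration hypothesis is available. We derive one from the fact that $G$ is evenly distributed over a level set of the operator.
\end{itemize}
Section \ref{S2} proves the single scale estimate, Section \ref{S3} proves Theorem \ref{main}, and Section \ref{S4} proves Theorem \ref{nec}.

\section{The single scale operator}\label{S2}

\subsection{Preliminaries}
We write $X\lessapprox Y$ if $X\lesssim_\ep\de^{-\ep}Y$ for every $\ep>0$. We use the multilinear Riesz--Thorin theorem, which remains valid for output exponents below $1$ and for Banach-valued outputs; see for instance \cite{GM}. For $S\subseteq\{1,\dots,n\}$ and $k\in\Z$ put
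$$\calA_k^S(\vec g)(x):=\int_{\frac14\le|t|\le2}\prod_{j\in S}g_j\big(x+\ga_j(2^{-k}t)\big)\,dt,\qquad\frac1{r_S}:=\sum_{j\in S}\frac1{p_j},$$
$$\mathbf P_S:=\Big\{\vec\theta\in[0,1]^S:\ \sum\theta_j\le\tfrac{17}8,\ \ \sum\theta_j+\tfrac12\max\theta_j\le\tfrac52\Big\}.$$
The goal of this section is the following.

\begin{prop}\label{single}
Assume \eqref{NT}. Let $m\ge1$ and $|k|\le m$, and let each $g_j\ge0$ be comparable to a constant on every interval of length $2^{-m-\al_jk}$. If $(1/p_j)_{j\in S}\in\mathbf P_S$, then for every $\ep>0$
$$\|\calA_k^S(\vec g)\|_{r_S}\lesssim_\ep2^{\ep m}\prod_{j\in S}\|g_j\|_{p_j}.$$
\end{prop}

For a triple of smooth functions $(\ga_1,\ga_2,\ga_3)$ set
$$u:=\ga_2-\ga_1,\qquad v:=\ga_3-\ga_1,\qquad w:=v-u,\qquad\Theta:=\frac{u''v'-u'v''}{u'v'w'}.$$
The function $\Theta$ is invariant under permutations of the triple and under changes of the parameter $t$. Its derivative plays the role of the curvature of the web. For monomials, with $G_j:=t\ga_j'(t)$, a direct computation gives
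\begin{equation}\label{Theta}
\Theta=\frac{(\al_1-\al_2)G_1G_2+(\al_2-\al_3)G_2G_3+(\al_3-\al_1)G_3G_1}{(G_1-G_2)(G_2-G_3)(G_3-G_1)}.
\end{equation}

\begin{lem}\label{order}
Consider three monomials with distinct positive exponents, and let $t_0>0$. If exactly two of the $\ga_j'(t_0)$ agree, then $\Theta$ has a simple pole at $t_0$. If they are all distinct, then $\Theta'$ vanishes at $t_0$ to order at most $6$.
\end{lem}

\begin{proof}
A zero of $G_2-G_3$ is simple, and there the numerator in \eqref{Theta} equals $(\al_2-\al_3)G_2(G_2-G_1)$. This proves the first claim.

For the second, let $\al_1<\al_2<\al_3$. The function $\Theta-\Theta(t_0)$ vanishes at $t_0$ to the same order as
$$\frac{\al_2-\al_3}{G_1}+\frac{\al_3-\al_1}{G_2}+\frac{\al_1-\al_2}{G_3}-\Theta(t_0)\Big(\frac{G_1}{G_2}-\frac{G_2}{G_1}+\frac{G_2}{G_3}-\frac{G_3}{G_2}+\frac{G_3}{G_1}-\frac{G_1}{G_3}\Big).$$
The exponents here are $-\al_j$ and $\pm x_i$, where $x_1=\al_2-\al_1$, $x_2=\al_3-\al_2$, $x_3=\al_3-\al_1$. The sum is not identically zero, since $-\al_3$ is the unique smallest exponent. Suppose it has a zero of order at least $8$. By Descartes' rule of signs, the nine exponents are then distinct and their coefficients alternate in sign.

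The coefficients at $\pm x_i$ have opposite signs, so an even number of the $\al_j$ lie below $x_i$. As $\al_3>x_i$, \emph{no $x_i$ lies between $\al_1$ and $\al_2$}. Thus $-\al_1$ and $-\al_2$ are adjacent, which forces $G_1G_2>0$.

The coefficients at $x_2$ and $x_3$ then have opposite signs, so $x_1$ is not between them. Hence $x_1<x_2$ are adjacent, which forces $G_2G_3<0$.

Now the coefficients at $-\al_2$ and $-\al_3$ have the same sign, so an odd number of the $x_i$ lie in $(\al_2,\al_3)$. Since $x_1<\al_2$, this means $x_2<\al_2<x_3$. But $\al_2<x_3$ says that $\al_1<x_2$, so $x_2\in(\al_1,\al_2)$, a contradiction.
\end{proof}

\subsection{An incidence estimate}
A family $\calF\subset C^2[-2,2]$ is \emph{transversal} if $|f(s)-g(s)|+|f'(s)-g'(s)|\gtrsim\|f-g\|_{C^2}$ for all $f,g\in\calF$ and all $s$. The following is the case $t=1$ of \cite[Theorem 3.1]{OWY}.

\begin{thm}[O'Regan--Wu--Yi]\label{twoends}
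Let $0<\ep_2<\ep_1<1$ and $\ep>0$. Let $\calF$ be a $\de$-separated transversal subset of the unit ball of $C^2[-2,2]$, with $O(\tau/\de)$ members in each ball of radius $\tau\ge\de$. For $f\in\calF$, let $\calP(f)$ be a set of at least $\lambda/\de$ dyadic $\de$-squares in $[-1,1]^2$ that meet the graph of $f$. Assume that every disc of radius $\de^{\ep_1}$ meets $O(\de^{\ep_2}\#\calP(f))$ of them. Then
$$\#\bigcup_{f\in\calF}\calP(f)\gtrsim\de^{\ep+\ep_1/2}\lambda^{1/2}\sum_{f\in\calF}\#\calP(f).$$
\end{thm}

We remove the two-ends hypothesis by the usual localization argument. Related estimates for lines appear in \cite{DO1}.

\begin{lem}\label{L3}
Let $(L,\sigma)$ be a finite measure space and $\{f_l\}_{l\in L}\subset C^2[-3,3]$ a measurable family such that, pointwise,
\begin{equation}\label{ode}
|f_l'|+|f_l''|\lesssim1,\qquad|f_l''-f_{l'}''|\lesssim|f_l-f_{l'}|+|f_l'-f_{l'}'|.
\end{equation}
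Assume that for all $s\in[-1,1]$ and all intervals with $|I|\le|I'|\le1$,
\begin{equation}\label{rect}
\sigma\{l:\ f_l(s)\in I,\ f_l'(s)\in I'\}\le D\,(|I||I'|)^{1/2}.
\end{equation}
If $P\subset\R^2$ and $P^\de$ is its $\de$-neighborhood, then
$$\Big(\int_L\big|\{s\in[-1,1]:(s,f_l(s))\in P\}\big|\,d\sigma(l)\Big)^3\lessapprox D^2\,\sigma(L)\,|P^\de|^2.$$
\end{lem}

\begin{proof}
After a vertical dilation we may assume that $|f_l'|+|f_l''|\le1/100$. It suffices to take $\de$ dyadic and to prove the bound with $P^{O(\de)}$ in place of $P^\de$.

Let $Y_l$ be the union of the dyadic $\de$-intervals in $[-1,1]$ above which the graph of $f_l$ meets $P$. Choose a dyadic interval $I_l\subset[-1,1]$, of length at least $\de$, that maximizes $|Y_l\cap I|/|I|^{\ep^2}$. Then $|Y_l|\lesssim\de^{-\ep^2}|Y_l\cap I_l|$. By pigeonholing, we may restrict to a set $L'$ on which $|I_l|=d$ and $|Y_l\cap I_l|\sim\lambda$. It is enough to show that
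\begin{equation}\label{L3goal}
|P^{O(\de)}|\gtrsim\de^{2\ep}\lambda^{3/2}D^{-1}\sigma(L').
\end{equation}

Partition $L'$ into classes $L_q$ according to the interval $I_l$, with center $s_q$, and the grid interval $[y_q,y_q+d/100)$ that contains $f_l(s_q)$. For $l\in L_q$ put
$$\tilde f_l(s):=d^{-1}\big(f_l(s_q+ds)-y_q\big),\qquad\tilde\de:=\de/d.$$
These functions lie in the unit ball of $C^2[-2,2]$ and still satisfy \eqref{ode}. By Gronwall's inequality they form a transversal family. By \eqref{rect}, a $C^2$-ball of radius $\tau$ has $\sigma$-measure $O(Dd^{1/2}\tau)$.

Let $\calF$ be a maximal $\tilde\de$-separated subfamily with at most $2\tau/\tilde\de$ members in each ball of radius $\tau\ge\tilde\de$. By maximality, every $\tilde f_l$ lies in a ball of some radius $\tau\ge\tilde\de$ that contains at least $\tau/\tilde\de$ members of $\calF$. Vitali's covering lemma gives
$$\sigma(L_q)\lesssim Dd^{1/2}\,\tilde\de\,\#\calF.$$

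Shade each member of $\calF$ by one square above each $\tilde\de$-interval of the rescaled set $Y_l\cap I_l$. The shading has density $\sim\lambda/d$. By the choice of $I_l$, it satisfies the two-ends hypothesis with $\ep_1=\ep$ and $\ep_2=\ep^3$. By Theorem \ref{twoends}, the shaded squares cover an area $\gtrsim\de^{2\ep}(\lambda/d)^{3/2}\tilde\de\,\#\calF$. Undoing the rescaling, we find that $P^{O(\de)}$ has area $\gtrsim\de^{2\ep}\lambda^{3/2}D^{-1}\sigma(L_q)$ in the disc of radius $O(d)$ about $(s_q,y_q)$. These discs have bounded overlap, and \eqref{L3goal} follows.
\end{proof}

\subsection{Treatment of regular triples}
Write $F\asymp\tau$ if $|F|\sim\tau$ and the first four derivatives of $F$ are $O(\tau)$. Let $0<\ve,\kappa\le1$. We call a triple of smooth functions on $[-1,1]$ \emph{$(\ve,\kappa)$-regular} if
\begin{itemize}
\item two of the three differences $\ga_i'-\ga_j'$ are $\asymp1$ and the third is $\asymp\ve$; the two functions in the third difference form the \emph{close pair};
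\item $|\Theta|\lesssim1$ and $\Theta'\asymp\kappa$.
\end{itemize}
We fix $\eta_0>0$ small in terms of these implicit constants. Whichever function is labeled $\ga_1$, we can and do label the other two so that
$$u'\asymp1,\qquad v'\asymp\nu,\qquad w'\asymp\omega,\qquad\{\nu,\omega\}=\{1,\ve\}.$$
Then $\nu\omega=\ve$, and $\ga_3$ belongs to the close pair. We use the coordinates
$$a=x+\ga_1(t),\qquad b=a+u(t),\qquad c=a+v(t).$$
For a second parameter $\tilde t$ we write $\tilde b=a+u(\tilde t)$ and $\tilde c=a+v(\tilde t)$.

In this subsection $\de\le\ve$, and $A,B,C$ are unions of dyadic $\de$-intervals, contained in a fixed bounded interval. For such a set let $\mu_B(s):=\sup_{|I|=s}|B\cap I|$, and let $N_B(s)$ be the least number of intervals of length $s$ that cover $B$.

\begin{lem}\label{pairs}
For $\de^{10}\le\rho\le1$, let $\Omega_\rho$ be the set of $(a,t,\tilde t)$ with $|t|,|\tilde t|\le\eta_0$, $\rho\le|\tilde t-t|\le2\rho$, $b,\tilde b\in B$ and $c,\tilde c\in C$. Then
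$$|\Omega_\rho|^3\lessapprox\frac{\big(|C|\,\mu_C(\nu\rho)\big)^2\,|B|\,\mu_B(\rho)\,\mathfrak m^2}{\ve^2\rho\kappa},\qquad\mathfrak m:=\sup_{0<s\le\omega}\frac{\mu_B(s)^2}s.$$
\end{lem}

\begin{proof}
Change the parameter so that $v(t)=\nu t$. This affects only the constants. By symmetry assume $\tilde t>t$, and put $h:=(\tilde t-t)/\rho\sim1$. We now have
\begin{equation}\label{ident}
\tilde c-c=\nu\rho h,\qquad\big(\log|u'/w'|\big)'=\nu\Theta.
\end{equation}
Write $\Theta=\Theta_0+\kappa\,\mathsf k$, where $\Theta_0=\Theta(0)$ and $\mathsf k'\asymp1$.

Split the range of $c$ into intervals of length $2\eta_0\omega$. Fix one of them, and translate so that it is $\{c=\eta_0\omega s:|s|\le1\}$. Let $L$ and $P$ be the sets of pairs $(b,\tilde b)$ and $(c,\tilde c)$ that come from the corresponding part $\Omega'$ of $\Omega_\rho$. Let $\sigma$ be Lebesgue measure on $L$.

\step{Step I}{The curves} Fix $l=(b,\tilde b)\in L$. The equations
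$$c=b+w(t),\qquad u(\tilde t)-u(t)=\tilde b-b$$
define $t$, $\tilde t$, and hence $\tilde c$, as functions of $s\in[-3,3]$. Along this curve $t,\tilde t=O(\eta_0)$ and $h\sim1$. By \eqref{ident},
$$\frac{d\tilde c}{dc}=\frac{w'(\tilde t)\,u'(t)}{u'(\tilde t)\,w'(t)}=\exp\Big(-\nu\int_t^{\tilde t}\Theta\Big).$$
Put $E_z(y):=(e^{zy}-1)/z$, with $E_0(y):=y$. In the $(c,\tilde c)$-plane we use the coordinates $s$ and
$$F:=\frac{E_{\Theta_0}(\tilde c)-E_{\Theta_0}(c)}{\ve\rho\kappa}.$$
The curve becomes a graph $F=f_l(s)$, and
\begin{align*}
\omega\kappa\,f_l&=e^{\Theta_0c}\,E_{\Theta_0\nu\rho}(h),&
f_l'&=\eta_0\,e^{\Theta_0c}\,E_{\nu\rho\kappa}\Big(-\int_0^h\mathsf k(t+\rho\xi)\,d\xi\Big),\\
\frac{dt}{ds}&=\frac{\eta_0\omega}{w'(t)},&
\frac{dh}{ds}&=\eta_0\omega\,E_{\nu\rho}\Big(-\int_0^h\Theta(t+\rho\xi)\,d\xi\Big).
\end{align*}
The four right-hand sides are functions of $(s,t,h)$ with bounded $C^2$ norms. So $f_l'$ and $f_l''$ are bounded Lipschitz functions of $(s,t,h)$. The $h$-derivative of the expression for $\omega\kappa f_l$ and the $t$-derivative of the expression for $f_l'$ both have size $\sim1$. Hence two curves satisfy, at each $s$,
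\begin{equation}\label{inv}
|h_l-h_{l'}|\lesssim\omega\kappa\,|f_l-f_{l'}|,\qquad|t_l-t_{l'}|\lesssim|f_l'-f_{l'}'|+|h_l-h_{l'}|.
\end{equation}
This proves \eqref{ode}.

\step{Step II}{The rectangle condition} Fix $s$, and suppose that $f_l(s)\in I$ and $f_l'(s)\in I'$, where $|I|\le|I'|\le1$. By \eqref{inv}, $h$ and $t$ are confined to intervals of lengths $O(\omega\kappa|I|)$ and $O(|I'|)$. Thus $b=c-w(t)$ lies in an interval of length $O(\omega|I'|)$. Once $b$ is given, so is $t$, and $\tilde b$ lies in an interval of length $O(\rho\omega\kappa|I|)$. The measure of the set of such $l$ is therefore
$$\lesssim\mu_B(\omega|I'|)\,\mu_B(\rho\omega\kappa|I|)\le\mathfrak m\,(\omega^2\rho\kappa)^{1/2}(|I||I'|)^{1/2}.$$
So \eqref{rect} holds with $D\sim\mathfrak m\,(\omega^2\rho\kappa)^{1/2}$.

\step{Step III}{Conclusion} We have $da\,dt\,d\tilde t\sim ds\,d\sigma$ and $dc\,d\tilde c\sim\omega\ve\rho\kappa\,ds\,dF$, and the map $(s,F)\mapsto(c,\tilde c)$ is Lipschitz. Lemma \ref{L3}, applied at scale $\de^{12}\le\de\nu\rho$, gives
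$$|\Omega'|^3\lessapprox\frac{\mathfrak m^2\,|L|\,|P^*|^2}{\ve^2\rho\kappa},$$
where $P^*$ is the $O(\de^{12})$-neighborhood of $P$ in the $(c,\tilde c)$-plane.

As the interval for $c$ varies, the sets $P^*$ have bounded overlap. So do the sets $L$, because $c-b=w(t)$ varies by $O(\omega)$. Since $|\tilde c-c|\lesssim\nu\rho$ and $|\tilde b-b|\lesssim\rho$, we get $\sum|P^*|\lesssim|C|\mu_C(\nu\rho)$ and $\sum|L|\lesssim|B|\mu_B(\rho)$. H\"older's inequality finishes the proof.
\end{proof}

\begin{prop}\label{local}
Let $(\ga_1,\ga_2,\ga_3)$ be $(\ve,\kappa)$-regular. Assume that both members of the close pair have derivative $O(\ve_0)$, where $\ve\le\ve_0\le1$. Let $E\subset[-1,1]$, and suppose that for every $x\in E$
$$\big|\{|t|\le\eta_0:\ x+\ga_1(t)\in A,\ x+\ga_2(t)\in B,\ x+\ga_3(t)\in C\}\big|\ge\lambda.$$
Then
$$\lambda^8|E|^{14}\lessapprox\kappa^{-1}(\ve_0/\ve)^6\,|A|^5|B|^6|C|^6.$$
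\end{prop}

\begin{proof}
\step{Step I}{Reductions} Choose $G\subset E\times[-\eta_0,\eta_0]$ on which $a\in A$, $b\in B$, $c\in C$, and whose section above each $x\in E$ has measure exactly $\lambda$. Thus $|G|=\lambda|E|$. We may assume that $\de$ is small and $|G|\ge\de^5$, since otherwise the claim is trivial.

A \emph{cell of scale $s\le1$} is a set $Q=\{t\in I,\ c\in I'\}$ with $|I|=s$ and $|I'|=s\ve$. On such a cell $x=c-\ga_3(t)$ varies by $O(s\ve_0)$. Hence
\begin{equation}\label{frost}
|G\cap Q|\lesssim\lambda s\ve_0=Ks\ve\,|G|,\qquad K:=\frac{\ve_0}{\ve|E|}.
\end{equation}
Our goal is equivalent to
\begin{equation}\label{goal}
|G|^8\lessapprox\kappa^{-1}K^6|A|^5|B|^6|C|^6.
\end{equation}

Fix $O(1/\ep)$ dyadic scales from $\de$ to $1$, with consecutive ratios at most $\de^{-\ep}$. Classify the $\de$-intervals of $B$ by the dyadic sizes of $|B\cap I|$, where $I$ runs over their ancestors at these scales. Do the same for $C$. There are $(\log1/\de)^{O(1/\ep)}$ classes. So we can select classes $B'$ and $C'$ such that $G':=G\cap\{b\in B',\,c\in C'\}$ satisfies $|G'|\gtrapprox|G|$. By construction, and as $\ep$ is arbitrary,
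\begin{equation}\label{unif}
\mu_{B'}(s)N_{B'}(s)\lessapprox|B|,\qquad\mu_{C'}(s)N_{C'}(s)\lessapprox|C|\qquad(0<s\le1).
\end{equation}

\step{Step II}{Joint non-concentration of $B'$ and $C'$} Let $\ve\le\tau\le1$. A set $\{c\in I'\}$ with $|I'|=\tau$ is covered by $O(\tau/\ve)$ cells of scale $1$. By \eqref{frost}, $N_{C'}(\tau)\gtrapprox(K\tau)^{-1}$, and so
\begin{equation}\label{nc1}
\mu_{C'}(\tau)\lessapprox K\tau|C|\qquad(\ve\le\tau\le1).
\end{equation}

Next consider a set $\{b\in I,\ c\in I'\}$ with $|I|=\rho$ and $|I'|=\nu\rho$. On it $w(t)=c-b$ varies by $O(\rho)$. If $\rho\le\omega$, the set is covered by $O(1)$ cells of scale $\rho/\omega$. If $\rho>\omega$, then $\nu=1$ and it is covered by $O(\rho/\ve)$ cells of scale $1$. In both cases it meets $G$ in measure $O(K\nu\rho|G|)$. Therefore $N_{B'}(\rho)N_{C'}(\nu\rho)\gtrapprox(K\nu\rho)^{-1}$. By \eqref{unif}, and \eqref{nc1} with $\tau=\nu$,
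\begin{equation}\label{nc2}
\mu_{B'}(\rho)\,\mu_{C'}(\nu\rho)^2\lessapprox K^2\nu^2\rho\,|B||C|^2.
\end{equation}

\step{Step III}{Non-concentration of $B'$ alone} Let $|I|=s\omega$ with $s\le1$. Cover the strip $\{b\in I\}$ by the cells $Q$ of scale $s$, from a fixed grid, that meet it. On $Q$ the coordinates $a$ and $c$ range over intervals $I_Q$ and $I_Q'$ of lengths $O(s\nu)$ and $s\ve$, and $b$ stays within $O(s\omega)$ of $I$.

Since $b-a=u(t)$ and $c-b=w(t)$, a point of $I_Q$ or of $I_Q'$ determines $t$ up to $O(s)$. It then determines $c=a+v(t)=b+w(t)$ up to $O(s\ve)$. So each of the families $\{I_Q\}$ and $\{I_Q'\}$ has bounded overlap. Moreover, all the $I_Q'$ lie in one interval of length $O(\omega)$.

The map $(x,t)\mapsto(a,c)$ is injective with Jacobian $\sim\nu$. Hence $|G'\cap Q|\lesssim\nu^{-1}|A\cap I_Q||C'\cap I_Q'|$. We take the geometric mean of this bound with \eqref{frost}, and then use Cauchy--Schwarz and \eqref{nc1}:
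$$|G'\cap\{b\in I\}|\lesssim\big(Ks\omega\,|G|\,|A|\,\mu_{C'}(\omega)\big)^{1/2}\lessapprox K\omega\big(s\,|G||A||C|\big)^{1/2}.$$
This bounds $N_{B'}(s\omega)$ from below, and \eqref{unif} yields
\begin{equation}\label{nc3}
\sup_{0<s\le1}\frac{\mu_{B'}(s\omega)^2}{s\omega}\lessapprox\frac{K^2\omega\,|A||B|^2|C|}{|G|}.
\end{equation}

\step{Step IV}{Counting pairs} By Cauchy--Schwarz, the set of $(a,t,\tilde t)$ for which both $(a,t)$ and $(a,\tilde t)$ represent points of $G'$ has measure at least $|G'|^2/|A|$. The part with $|t-\tilde t|\le\de^{10}$ has measure $O(\de^{10}|G'|)$ and is negligible. So $|\Omega_\rho|\gtrapprox|G|^2/|A|$ for some $\rho\ge\de^{10}$, where $\Omega_\rho$ is formed from $B'$ and $C'$. Insert \eqref{nc2} and \eqref{nc3} into Lemma \ref{pairs} and recall that $\nu\omega=\ve$. We obtain
$$\frac{|G|^6}{|A|^3}\lessapprox\frac{K^6|A|^2|B|^6|C|^6}{\kappa\,|G|^2},$$
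which is \eqref{goal}.
\end{proof}

\subsection{Proof of Proposition \ref{single}}
The $g_j$ are comparable to their averages over dyadic intervals of length $2^{-(1+\max\al_j)m}$. We compose $\calA_k^S$ with this averaging and interpolate, so it suffices to treat the vertices of $\mathbf P_S$.

The section of $\mathbf P_S$ at $\sum\theta_j=\Sigma\in[2,\frac{17}8]$ has as vertices the permutations of $(5-2\Sigma,5-2\Sigma,5\Sigma-10,0,\dots,0)$. Hence, up to permutations and zero entries, the vertices of $\mathbf P_S$ are among
$$0,\qquad(1),\qquad(1,1),\qquad(\tfrac58,\tfrac34,\tfrac34).$$
The first two are trivial. For the others, we discard the functions that are in $L^\infty$ and, by symmetry, take $t>0$. We dilate $x$ so that the largest of the remaining scales $2^{-\al_jk}$ equals $1$, and we call the resulting monomials $\ga_j$ again. With $\de=2^{-C_0m}$ and $C_0$ large, the $g_j$ are constant on dyadic $\de$-intervals.

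Suppose that $t$ is restricted to an interval of length $O(\ell)$. Since $\sum r/p_j=1$, it is then enough to estimate the operator for $x$ in one interval of length $\ell$. In particular, a set of $t$ of measure $O(\de^3)$ is harmless, because $\|g_j\|_\infty\le\de^{-1}\|g_j\|_{p_j}$.

\step{Case 1}{The vertex $(1,1)$} The set where $|\ga_1'-\ga_2'|\sim\ell$ is covered by $O(1)$ intervals of length $O(\ell)$, uniformly in $k$. A change of variables bounds the $L^1$ norm of the corresponding piece by $O(\ell^{-1})\|g_1\|_1\|g_2\|_1$. On an interval of length $\ell$ one has $\|\cdot\|_{1/2}\le\ell\|\cdot\|_1$. It remains to sum over $O(m)$ dyadic values of $\ell$.

\step{Case 2}{The vertex $(\frac58,\frac34,\frac34)$} We cover $[\frac14,2]$, apart from a set of measure $O(\de^3)$, by $O(m)$ intervals $|t-t_*|\le\eta_0\ell$. We arrange that each rescaled triple
$$\tilde\ga_j(t):=\ell^{-1}\big(\ga_j(t_*+\ell t)-\ga_j(t_*)\big)$$
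satisfies the hypotheses of Proposition \ref{local}, with
\begin{equation}\label{budget}
\kappa^{-1}(\ve_0/\ve)^6\lesssim\ell^{-8}.
\end{equation}
Note that $\tilde\Theta(t)=\ell\,\Theta(t_*+\ell t)$.
\begin{itemize}
\item Let $|k|\ge k_0$, with $k_0$ large. In a suitable order, the three monomials have sizes $1\gg\ve\gg\ve'$. By \eqref{Theta}, $\Theta$ is then close in $C^5$ to $(\al_2-\al_1)/G_1$, which is a nonzero constant times $t^{-\al_1}$. We take $\ell\sim1$, $\kappa=1$ and $\ve_0=\ve$.
\item Let $|k|<k_0$. There are finitely many triples, and for each of them $\Theta'$ has finitely many zeros and poles in $[\frac18,4]$. We use a Whitney decomposition relative to these points. Away from them all the parameters are $\sim1$. At distance $\sim\ell$ from a zero, Lemma \ref{order} gives $\ve=\ve_0=1$ and $\kappa\ge\ell^8$. At distance $\sim\ell$ from a pole, \eqref{NT} and Lemma \ref{order} give $\ve=\ell$ and $\ve_0=\kappa=1$.
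\end{itemize}
Apply Proposition \ref{local}, with $\de^4$ in place of $\de$. Since $|E|\lesssim1$, it gives
$$\lambda|E|^{17/8}\lessapprox\ell^{-1}|A|^{5/8}|B|^{3/4}|C|^{3/4}$$
for the rescaled operator. If the inputs are normalized, only $O(m)$ dyadic level sets of each input and of the output are non-negligible. So the rescaled operator has strong type norm $\lessapprox\ell^{-1}$. Undoing the rescaling contributes a factor $\ell$, which comes from $dt$. Summing over the $O(m)$ intervals completes the proof.\qed

\section{The multiscale operators}\label{S3}

In this section we prove Theorem \ref{main}. The use of smoothing to sum over frequencies follows the scheme of \cite{BK,GLZ}.

\subsection{Preliminaries}
Let $M$ be the Hardy--Littlewood maximal operator. Let $P_\nu$ be a smooth Fourier multiplier equal to $1$ for $|\xi|\le2^\nu$ and supported in $|\xi|\le2^{\nu+1}$, and let $Q_\nu:=P_\nu-P_{\nu-1}$. Put
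$$T_k^{\psi,S}(\vec f)(x):=\int\prod_{j\in S}f_j\big(x+\ga_j(2^{-k}t)\big)\,\psi(t)\,dt.$$
By Fatou's lemma we may assume that all sums over $k$ are finite.

The next result is \cite[Proposition 1.2]{GLZ}, with coefficients as explained after Theorem 1.3 there. It is derived from \cite[Theorem 6.1]{KMPWW} by the argument of \cite{BK}.

\begin{thm}\label{smooth}
Let $|S|\ge2$. There are $\sigma_0>0$ and $N$ with the following property. If $\psi$ is smooth and supported in $[-2,2]$, $k\in\Z$, $m\ge0$, and some $\widehat{f_j}$ is supported where $|\xi|\sim2^{\al_jk+m}$, then
$$\|T_k^{\psi,S}(\vec f)\|_1\lesssim2^{-\sigma_0m}\|\psi\|_{C^N}\prod_{j\in S}\|f_j\|_{|S|}.$$
\end{thm}

The stated dependence on $\psi$ follows from the uniform boundedness principle, because $\sigma_0$ does not depend on $\psi$. We also need two standard inequalities; see \cite{MS,GLZ}. The first is the shifted square function estimate
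\begin{equation}\label{shift}
\Big\|\Big(\sum_{\nu\in\Z}|Q_\nu f(\cdot+2^{-\nu}z)|^2\Big)^{1/2}\Big\|_p\lesssim\log(2+|z|)\,\|f\|_p\qquad(1<p<\infty).
\end{equation}
The second comes from Hardy space theory. If $\widehat{u_k}$ is supported where $|\xi|\sim2^{\al k+m}$, with $\al>0$, then uniformly in $m$
\begin{equation}\label{hardy}
\Big\|\sup_N\Big|\sum_{k\le N}u_k\Big|\Big\|_r\lesssim\Big\|\Big(\sum_k|u_k|^2\Big)^{1/2}\Big\|_r\qquad(0<r<\infty).
\end{equation}

\subsection{Treatment of the well-separated scales}
Fix integers $m_j\ge1$, let $m:=\max m_j$, and set
$$g_{j,k}(x):=\int|Q_\nu f_j(x+2^{-\nu}z)|\,\frac{dz}{1+z^2},\qquad\nu=\al_jk+m_j.$$
Then $|Q_\nu f_j|\lesssim g_{j,k}\lesssim M(Q_\nu f_j)$, and $g_{j,k}$ is comparable to a constant on intervals of length $2^{-m-\al_jk}$. Write $\mathsf A_k^S:=\calA_k^S((g_{j,k})_{j\in S})$.

When $|k|>m$, no restriction on $r$ is needed. For $n=3$ this phenomenon appears in \cite[Section 2.2]{HL25}; we use a different argument.

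\begin{lem}\label{sep}
If $|S|\ge2$ and $1<p_j<\infty$, then $\big\|\sum_{|k|>m}\mathsf A_k^S\big\|_{r_S}\lesssim m^{|S|}\prod_{j\in S}\|f_j\|_{p_j}$.
\end{lem}

\begin{proof}
Suppose first that $r_S\ge1$. For fixed $t$, bound the sum over $k$ by the product over $j\in S$ of
$$\Big(\sum_kg_{j,k}\big(x+\ga_j(2^{-k}t)\big)^2\Big)^{1/2}.$$
The claim follows from the inequalities of Minkowski and H\"older, and from \eqref{shift}.

For $r=r_S<1$ we use Burkholder's concave function inequality \cite{Bu}. If $X_k\ge0$ and $\mathbb E_k$ are the conditional expectations for an increasing filtration, then
\begin{equation}\label{concave}
\Big\|\sum X_k\Big\|_r\lesssim\Big\|\sum\mathbb E_kX_k\Big\|_r.
\end{equation}
To see this, let $Y_k=\sum_{i\le k}\mathbb E_iX_i$ and $Y=\sup Y_k$. Then $\min(\sum X_k,\lambda)\le\sum X_k\mathbf 1_{Y_k\le\lambda}+\lambda\mathbf 1_{Y>\lambda}$. Hence $\int\min(\sum X_k,\lambda)\le2\int\min(Y,\lambda)$, and we integrate against $\lambda^{r-2}d\lambda$.

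We treat $k>m$ and $k<-m$ separately. Let $i\in S$ be the index for which $2^{-\al_ik}$ is smallest, and let $\mathbb E_k$ average over dyadic intervals of this length. Since $|k|>m$, each $g_{j,k}$ with $j\ne i$ is comparable to a constant on intervals of this length. Therefore
$$\mathbb E_k\mathsf A_k^S\lesssim Mg_{i,k}\cdot\mathsf A_k^{S\setminus\{i\}}.$$
If $S=\{i,j\}$, the right-hand side is $\lesssim Mg_{i,k}\,Mg_{j,k}$. We then conclude by \eqref{concave}, Cauchy--Schwarz in $k$, and the Fefferman--Stein and Littlewood--Paley inequalities. If $|S|>2$, we use $Mg_{i,k}\lesssim MMMf_i$, H\"older's inequality, and induction on $|S|$.
\end{proof}

\subsection{Treatment of the high oscillatory component}

\begin{prop}\label{high}
Let $|S|\ge2$, let $(1/p_j)_{j\in S}$ be interior to $\mathbf P_S$, and let $\psi$ be smooth and supported in $\frac14\le|t|\le2$. Then for some $\sigma_1>0$,
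$$\Big\|\sum_k\big|T_k^{\psi,S}\big((Q_{\al_jk+m_j}f_j)_{j\in S}\big)\big|\Big\|_{r_S}\lesssim2^{-\sigma_1m}\|\psi\|_{C^N}\prod_{j\in S}\|f_j\|_{p_j}.$$
\end{prop}

\begin{proof}
If all $p_j=|S|$, this follows from Theorem \ref{smooth}, H\"older's inequality in $k$, and the bound $\sum_\nu\|Q_\nu f\|_p^p\lesssim\|f\|_p^p$ for $p\ge2$. At any interior point of $\mathbf P_S$, Proposition \ref{single} and Lemma \ref{sep} give the estimate with $2^{\ep m}$ in place of $2^{-\sigma_1m}$, for every $\ep>0$. Interpolate the corresponding $\ell^1$-valued multilinear operator.
\end{proof}

Choose an odd smooth $\psi$, supported in $\frac12\le|t|\le\frac32$, with $\sum_k2^k\psi(2^kt)=1/t$. For each $k$ write
$$f_j\big(x+\ga_j(2^{-k}t)\big)=L_j+D_j,\qquad L_j(x,t):=P_{\al_jk}f_j\big(x+\ga_j(2^{-k}t)\big).$$
Then
$$H(\vec f)=\sum_S\sum_kU_k^S,\qquad U_k^S:=\int\prod_{j\in S}D_j\prod_{j\notin S}L_j\;\psi(t)\,dt.$$

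Let $|S|\ge2$. Every $t$-derivative of $L_j$ is $O(Mf_j(x))$. So we may expand
$$\psi(t)\prod_{j\notin S}L_j=\sum_{l\in\Z}c_{k,l}(x)\,\tilde\psi(t)e^{ilt},\qquad|c_{k,l}|\lesssim_{N'}(1+|l|)^{-N'}\prod_{j\notin S}Mf_j,$$
where $\tilde\psi$ is a fixed cutoff supported in $\frac14\le|t|\le2$. For $j\in S$, expand $D_j$ into the pieces $Q_{\al_jk+m_j}f_j$ with $m_j\ge1$. By \eqref{range}, the point $(1/p_j)_{j\in S}$ is interior to $\mathbf P_S$. Proposition \ref{high} can be summed over $l$ and the $m_j$, and H\"older's inequality gives
\begin{equation}\label{highsum}
\Big\|\sum_k|U_k^S|\Big\|_r\lesssim\prod_{j=1}^n\|f_j\|_{p_j}\qquad(|S|\ge2).
\end{equation}

\subsection{Treatment of the low oscillatory component}
It remains to consider $|S|\le1$. Put
$$R_j:=L_j-P_{\al_jk}f_j(x),\qquad\mathcal G_{j,k}:=\sum_{m\in\Z}2^{-|m|}M(Q_{\al_jk+m}f_j).$$
Then $\|(\sum_k\mathcal G_{j,k}^2)^{1/2}\|_{p_j}\lesssim\|f_j\|_{p_j}$. The mean value theorem, and one integration by parts in $t$ for each frequency piece of $D_j$, give respectively
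$$|R_j|+|\partial_tR_j|\lesssim\min\{\mathcal G_{j,k},Mf_j\},\qquad\Big|\int D_j\,\phi(t)\psi(t)\,dt\Big|\lesssim\|\phi\|_{C^1}\,\mathcal G_{j,k}.$$

Substitute $L_j=P_{\al_jk}f_j(x)+R_j$ into $\sum_{|S|\le1}U_k^S$. A term with at least two factors of type $R$ or $D$ is $\lesssim\mathcal G_{i,k}\mathcal G_{j,k}\prod_{l\ne i,j}Mf_l$ for some $i\ne j$. Such terms can be summed in $k$ by Cauchy--Schwarz. The term with no such factor vanishes, since $\int\psi=0$. What remains is
$$\sum_{j=1}^n\sum_k\Big(\int f_j\big(x+\ga_j(2^{-k}t)\big)\psi(t)\,dt\Big)\prod_{i\ne j}P_{\al_ik}f_i(x).$$
The symbol $\int e^{i\xi\ga_j(t)}\psi(t)\,dt$ is a Schwartz function that vanishes at $0$. So the integral equals $\sum_{m\in\Z}2^{-|m|}\Delta^m_kf_j$, where the $\Delta_k^m$ are uniformly smooth multipliers supported where $|\xi|\sim2^{\al_jk+m}$. It suffices to prove
\begin{equation}\label{para}
\Big\|\sum_k\Delta_k^mf_j\prod_{i\ne j}P_{\al_ik}f_i\Big\|_r\lesssim(1+|m|)\prod_{i=1}^n\|f_i\|_{p_i}.
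\end{equation}
Such paraproducts are treated in \cite[Section 2]{GLZ}; we include the short argument.

Each term with $|k|\le C_0(1+|m|)$ is $\lesssim\prod Mf_i$. In each of the two remaining ranges of $k$, the frequency scales of the factors are widely separated and have a fixed order. In such a range we bound the \emph{supremum of the partial sums}, by induction on the number of factors.

If $\Delta_k^mf_j$ has the largest frequency scale, then \eqref{hardy} applies directly. Otherwise, let $P_{\al_ik}f_i$ be the factor with the largest scale. Let $v_k$ be the product of the other factors, and let $V_k:=\sum_{k'\le k}v_{k'}$. Summation by parts gives
$$\sum_{k\le N}v_k\,P_{\al_ik}f_i=V_N\,P_{\al_iN}f_i-\sum_{k<N}V_k\,(P_{\al_i(k+1)}-P_{\al_ik})f_i.$$
The terms of the last sum have frequencies $|\xi|\sim2^{\al_ik}$. So \eqref{hardy} bounds its partial sums in terms of $\sup_k|V_k|$ times a square function of $f_i$. The boundary term is $\lesssim\sup_k|V_k|\,Mf_i$. The induction hypothesis controls $\sup_k|V_k|$. This proves \eqref{para}, and hence Theorem \ref{main} for $H$.

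\subsection{The maximal operator}
We may assume that $f_j\ge0$. Take $\psi\ge0$ even, supported in $\frac12\le|t|\le\frac32$, and equal to $1$ for $\frac35\le|t|\le\frac65$. Then $\calM(\vec f)\lesssim\sup_k\sum_S|U_k^S|$. The terms with $|S|\le1$ are $\lesssim\prod Mf_j$. The others obey \eqref{highsum}, whose proof did not use that $\psi$ is odd. This completes the proof of Theorem \ref{main}.\qed

\section{Necessary conditions}\label{S4}

We now prove Theorem \ref{nec}. Fix $t_0\ne0$ and translate the $f_j$, so that their arguments become
$$y_j:=x+\ga_j(t)-\ga_j(t_0).$$
We take $x$ near $0$, and $f_j\ge0$ supported in a small fixed neighborhood $U$ of $0$. If some $\al_j$ is odd, then only $t$ near $t_0$ contribute to $H$, so there is no cancellation. Thus it suffices to test the positive operator $\calA(\vec f)(x):=\int\prod f_j(y_j)\,dt$, where $t$ is near $t_0$. By approximation we may use indicator functions. We take $(i,j,k)=(1,2,3)$.

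\step{Part (i)}{Progressions along a leaf} The function
$$\chi:=\frac{1/\ga_1'-1/\ga_3'}{1/\ga_2'-1/\ga_3'}$$
is not constant, because the $1/\ga_j'$ are linearly independent. Choose $t_0$ so that $\ga_1',\ga_2',\ga_3'$ are distinct at $t_0$ and $\chi'(t_0)\ne0$.

Write $y_2=y_1+u(t)$ and $y_3=y_1+v(t)$. Let $\Phi$ be a primitive of $u'v'/(v'-u')$, and put $\phi_2:=\Phi\circ u^{-1}$ and $\phi_3:=\Phi\circ v^{-1}$. These are local diffeomorphisms. For fixed $x$, let $t_x$ be the value of $t$ at which $y_1=0$. Taylor's formula gives
\begin{equation}\label{taylor}
\phi_2(y_2)-\phi_3(y_3)=y_1+O(y_1^2),\qquad\phi_2(y_2)=\Phi(t_x)+\chi(t_x)\,y_1+O(y_1^2).
\end{equation}
For large $N$, let $f_1$ be the indicator function of the $N^{-4}$-neighborhood of $\{lN^{-3}:1\le l\le N\}$. For $j=2,3$, let $f_j$ be the indicator function of
$$\{y\in U:\operatorname{dist}(\phi_j(y),N^{-3}\Z)\le C_0N^{-4}\}.$$
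For $j>3$, let $f_j=\mathbf 1_U$. The supports of $f_1,f_2,f_3$ have measures $\sim N^{-3},N^{-1},N^{-1}$.

By Dirichlet's theorem, each real $\xi$ satisfies $|\xi-p/q|\le1/(qN)$ for some reduced fraction with $q\le N$. In a fixed interval $I$, the $\xi$ for which $q\le N/10$ is possible have measure at most $|I|/5+o(1)$. For all other $\xi$, the numbers $l\xi$ with $1\le l\le N$ are $O(1/N)$-dense modulo $1$.

Hence, for a set of $x$ of measure $\gtrsim1$, there is $l\le N$ such that $\Phi(t_x)+\chi(t_x)lN^{-3}$ lies within $O(N^{-4})$ of $N^{-3}\Z$. By \eqref{taylor}, all the $f_j(y_j)$ equal $1$ when $|y_1-lN^{-3}|\le N^{-4}$, provided $C_0$ is large. So $\|\calA(\vec f)\|_r\gtrsim N^{-4}$, and \eqref{bound} forces $3/p_1+1/p_2+1/p_3\le4$.

\step{Part (ii)}{A triple point} Let $t_0$ be the given point. Let $f_j$ be the indicator function of $[-C_0\de^2,C_0\de^2]$ for $j\le3$, and of $[-C_0\de,C_0\de]$ for $j>3$. If $|x|\le\de$ and $|y_1|\le\de^2$, then $|t-t_0|\lesssim\de$, and so $y_2,y_3=O(\de^2)$. Therefore $\|\calA(\vec f)\|_r\gtrsim\de^{2+1/r}$. On the other hand, $\prod\|f_j\|_{p_j}\sim\de^{1/r+1/p_1+1/p_2+1/p_3}$. Let $\de\to0$.

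\step{Part (iii)}{The moment curve} Take $t_0=1$, so that $y_j=x\pm js+O_n(s^2)$ with $s=t-1$. Let $q$ be the product of the first $K=\lceil C_0\log n\rceil$ odd primes. For $0\le z<q$, let $\varsigma(z)\in[0,q)$ be the residue of $z^2$ modulo $q$.

Let $1\le|l|\le n$. Modulo an odd prime $p\nmid l$, the polynomial $z+lz^2$ takes $(p+1)/2\le2p/3$ values. At most $\log_2n$ primes divide $l$. So, if $C_0$ is large, the integers $z+l\varsigma(z)$ take at most
$$(2n+1)\,q\,(2/3)^{K-\log_2n}\le q\,(2/3)^{K/2}=:q^{1-\tau}$$
values. Since $\log q\lesssim K\log K$, we have $\tau\gtrsim1/\log\log n$.

Let $N=q^d$. For $X=\sum_{i<d}z_iq^i\in[0,N)$, put $\varsigma(X):=\sum_{i<d}\varsigma(z_i)q^i$. The integers $X+l\varsigma(X)$ form a set $Z_l$ with at most $N^{1-\tau}$ elements. Let $f_j$ be the indicator function of the $O_n(N^{-2})$-neighborhood of $N^{-2}Z_{\pm j}$, with the sign of $\beta_j$. If $N^2x\in[X,X+1]$ and $N^2s\in[\varsigma(X),\varsigma(X)+1]$, then all the $f_j(y_j)$ equal $1$. Thus $\calA(\vec f)\ge N^{-2}$ on $[0,N^{-1}]$, and \eqref{bound} gives
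$$N^{-2-1/r}\lesssim N^{-(1+\tau)/r}.$$
Letting $d\to\infty$, we conclude that $r\ge\tau/2$.\qed

\end{document}
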